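# Fixing the Supersymmetry Scale of Finite Unified Theories with Current Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite Unified Theories (FUTs) relate all Yukawa couplings to the gauge coupling, but have so far left the scale of supersymmetry breaking as an input. We show that in every finite $SU(5)$ model with three generations and matter parity, the top and bottom Yukawa couplings also control the GUT threshold corrections. We prove sharp bounds on the effective colour-triplet mass, valid for arbitrary Higgs mass terms. The measured gauge couplings then constrain the superpartner masses. If the extra Higgs doublets are not lighter than the $X$ boson, the effective superpartner threshold is below about 4 TeV in the whole class. In the favoured model **FUTB**, with these doublets decoupled, it is 1.1 TeV. Both numbers are uncertain by a factor of 1.5. The second corresponds to a gluino of about 7.5 TeV and to $\tau(p\to e^+\pi^0)\approx 6\times10^{34}$ yr.

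## INTRODUCTION

In a Finite Unified Theory the $\beta$-functions and anomalous dimensions of an $N=1$ supersymmetric (SUSY) GUT vanish, which ties its Yukawa couplings to the gauge coupling [1,2]. Heinemeyer, Mondragón and Zoupanos [3] compared two such $SU(5)$ models, **FUTA** and **FUTB**, with the top and bottom masses. They selected **FUTB** with $\mu<0$ and obtained its spectrum as a function of the unified gaugino mass $M$. Later work added the measured Higgs mass, future colliders [4] and flavour [5,6]. In these analyses $M$ is an input restricted by low-energy data, and the heavier allowed spectra escape even a 100 TeV collider [4].

The gauge couplings provide a further condition. They determine two combinations of superheavy masses in terms of the superpartner masses [7,8]. In minimal $SU(5)$ this does not fix the SUSY scale, because the superheavy masses depend on free couplings. Finite $SU(5)$ has four pairs of Higgs quintets with an unconstrained mass matrix, and so appears to be less predictive still. The closest earlier work is by Yoshioka [9]. He computed the thresholds of **FUTA** for a two-angle mixing ansatz, used the fixed ratio of the adjoint and $X$ masses, and varied the heavy Higgs masses to fit the data.

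We show that finiteness removes most of this freedom, for all solutions of the finiteness conditions at once. We first prove bounds on the superheavy spectrum in terms of the top and bottom Yukawa couplings. We then convert them into predictions for the SUSY scale. The bounds are exact consequences of the one-loop finiteness conditions. The numerical values are hand evaluations of the perturbative formulae given below, with estimated errors.

## THE FINITE SU(5) MODELS

The chiral fields are three generations ${\bf 10}_i+\bar{\bf 5}_i$, four pairs $H_a+\bar H_a$ and an adjoint $\Sigma$. The most general renormalizable superpotential with matter parity is

$$
W=\tfrac12U^a_{ij}{\bf 10}_i{\bf 10}_jH_a+D^a_{ij}{\bf 10}_i\bar{\bf 5}_j\bar H_a+\bar H_a(m_{ab}+gF_{ab}\Sigma)H_b+\tfrac p3{\rm tr}\,\Sigma^3+\tfrac{m_\Sigma}2{\rm tr}\,\Sigma^2 .
\tag{1}
$$

The $U^a$ are symmetric, and the kinetic term of $\Sigma$ is ${\rm tr}\,\Sigma^\dagger\Sigma$. We impose no flavour symmetry. The one-loop anomalous dimensions vanish if and only if [5]

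$$3\,{\rm tr}\,U^{a\dagger}U^b+\tfrac{24}5g^2(F^\dagger F)_{ab}=\tfrac{24}5g^2\delta_{ab},\tag{2}$$

$$4\,{\rm tr}\,D^aD^{b\dagger}+\tfrac{24}5g^2(FF^\dagger)_{ab}=\tfrac{24}5g^2\delta_{ab},\tag{3}$$

$$4\sum_aD^{a\dagger}D^a=\tfrac{24}5g^2{\bf 1},\qquad\sum_a\left(3U^aU^{a\dagger}+2D^aD^{a\dagger}\right)=\tfrac{36}5g^2{\bf 1},\tag{4}$$

$$g^2\|F\|^2+\tfrac{21}5|p|^2=10g^2,\tag{5}$$

where $\|A\|^2={\rm tr}\,A^\dagger A$. Every all-loop finite model satisfies these equations at leading order. They are covariant under independent unitary rotations of the $H_a$ and the $\bar H_a$.

**Lemma.** *Every solution has $\|F\|=1$ and $|p|^2=\frac{15}7g^2$. Conversely, every $4\times4$ matrix $F$ with $\|F\|=1$ occurs in some solution.*

*Proof.* The first part is a trace argument, as in Ref. [5]. The first of Eqs. (4) gives $4\sum_a\|D^a\|^2=\frac{72}5g^2$. The trace of Eq. (3) then gives $\|F\|=1$, and Eq. (5) gives $p$.

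For the converse we use four matrices known from quantum information theory [10]. Let $E_0$ be the $3\times3$ matrix with diagonal entries $\frac12$ and all other entries $\zeta=-(3+i\sqrt{15})/8$. For $k=1,2,3$, obtain $E_k$ by reversing the signs of the $k$-th row and the $k$-th column. Since $|\zeta|^2=-{\rm Re}\,\zeta=\frac38$, these matrices are symmetric and unitary, with ${\rm tr}\,E_a^\dagger E_b=3\delta_{ab}$.

Rotate $F$ to ${\rm diag}(s_0,\dots,s_3)$ with $s_a\ge0$, so that $\sum_a(1-s_a^2)=3$. Then

$$U^a=g\sqrt{\tfrac8{15}(1-s_a^2)}\,E_a,\qquad D^a=g\sqrt{\tfrac25(1-s_a^2)}\,E_a$$

solve Eqs. (2)–(4). ∎

In the basis of Refs. [2,3], **FUTA** has $F={\rm diag}(0,0,0,1)$ and **FUTB** has $F={\rm diag}(0,1,1,0)/\sqrt2$.

The gauge group is broken by $\langle\Sigma\rangle=v\,{\rm diag}(2,2,2,-3,-3)$, where $v=m_\Sigma/p$ can be taken positive. The $X$ boson has mass $M_X=5gv$. The octet and triplet in $\Sigma$ have mass $M_\Sigma=5|p|v$. In every finite model, therefore,

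$$M_U\equiv(M_X^2M_\Sigma)^{1/3}=(15/7)^{1/6}M_X=1.135\,M_X.\tag{6}$$

The doublet and colour-triplet mass matrices are

$$M_D=m-3gvF,\qquad M_T=m+2gvF=M_D+M_XF.\tag{7}$$

The MSSM requires $M_D$ to have rank three. We choose the basis in which $M_D={\rm diag}(0,m_1,m_2,m_3)$ with $m_i>0$, so that the index $0$ labels the light doublets.

## THE QUARK MASSES

In this basis the MSSM Yukawa matrices at the GUT scale are $Y_u=U^0$ and $Y_d=D^0$. We define

$$x_t=\frac{5\|Y_u\|^2}{8g^2}\simeq\frac{5y_t^2}{8g^2},\qquad x_b=\frac{5\|Y_d\|^2}{6g^2}\simeq\frac{5y_b^2}{6g^2}.\tag{8}$$

The quark masses determine these two numbers, given $\tan\beta$ and the superpartner spectrum. **FUTB** has $x_t=x_b=\frac12$.

As in other models with several Higgs pairs [11], the quintets affect the differences of the gauge couplings only through the effective triplet mass

$$M_{\rm eff}=\frac{|\det M_T|}{m_1m_2m_3}\equiv\eta\,M_X.\tag{9}$$

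We also set $\kappa=M_X/\min_im_i$. The condition $\kappa\le1$ says that no extra doublet is lighter than the $X$ boson.

**Theorem.** *For every solution of Eqs. (2)–(5) and every mass matrix $m$ for which $M_D$ has rank three, the following statements hold.*

*(a) The number $\eta_0=|F_{00}|$ satisfies*

$$1-x_t-x_b\;\le\;\eta_0^2\;\le\;1-\max(x_t,x_b),\tag{10}$$

*and, for both $q=t$ and $q=b$,*

$$|\eta-\eta_0|\le\sqrt{1-x_q}\left[\left(1+\kappa\sqrt{x_q/3}\right)^3-1\right].\tag{11}$$

*(b) For both $q$, $\ \eta\le\sqrt{1-x_q}\,\big(1+\kappa\sqrt{x_q/3}\big)^3$. In particular, $\eta<2$ whenever $\kappa\le1$.*

*(c) If $F$ has rank one, then $\eta=\sqrt{(1-x_t)(1-x_b)}$ for all values of the $m_i$.*

*(d) At least one colour triplet has mass at most $M_X\sqrt{1-\max(x_t,x_b)}$.*

*For given $x_t,x_b\in[0,1]$, every $\eta_0\ge0$ allowed by Eq. (10) occurs. For $x_t=x_b$, the first bound in (b) is attained for every $\kappa$.*

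*Proof.* The $00$ entries of Eqs. (2) and (3) give the norms of the zeroth column and the zeroth row of $F$:

$$\sum_a|F_{a0}|^2=1-x_t,\qquad\sum_b|F_{0b}|^2=1-x_b.\tag{12}$$

The upper bound in Eq. (10) follows at once. This row and column share only the entry $F_{00}$. Hence

$$1=\|F\|^2\ge(1-x_t)+(1-x_b)-\eta_0^2,$$

which is the lower bound.

Next, divide row $0$ of $M_T$ by $M_X$ and row $i$ by $m_i$, and put $\kappa_i=M_X/m_i\le\kappa$. Expanding the determinant row by row gives

$$\frac{\det M_T}{M_Xm_1m_2m_3}=F_{00}+\sum_{\emptyset\ne S\subseteq\{1,2,3\}}\Big(\prod_{i\in S}\kappa_i\Big)\det F_{[S]},\tag{13}$$

where $F_{[S]}$ is the principal submatrix with indices $\{0\}\cup S$.

Let $r_i$ be the norm of row $i$ of $F$. The Lemma and Eq. (12) imply $r_1^2+r_2^2+r_3^2=x_b$. Hadamard's inequality gives

$$|\det F_{[S]}|\le\sqrt{1-x_b}\,\prod_{i\in S}r_i .$$

Therefore

$$|\eta-\eta_0|\le\sqrt{1-x_b}\,\Big[\prod_{i=1}^3(1+\kappa r_i)-1\Big].$$

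By the inequality of arithmetic and geometric means, the product is at most $(1+\kappa\sum_ir_i/3)^3$. By Cauchy–Schwarz, $\sum_ir_i/3\le\sqrt{x_b/3}$. This proves Eq. (11) for $q=b$. The same argument with columns proves it for $q=t$.

Adding $\eta_0\le\sqrt{1-x_q}$ gives the first bound in (b). For $\kappa\le1$ and $r=\sqrt{x_q/3}$, that bound is at most $\sqrt{1-3r^2}\,(1+r)^3$. This function is maximal at $4r^2+r=1$, where it equals $1.980\ldots$

If $F$ has rank one, all minors in the sum in Eq. (13) vanish. Moreover $F=\xi\chi^T$ with unit vectors $\xi$ and $\chi$. Equation (12) gives $|\xi_0|^2=1-x_b$ and $|\chi_0|^2=1-x_t$, which proves (c).

The zeroth column and row of $M_T$ are $M_X$ times those of $F$. Their norms bound the smallest singular value of $M_T$ from above, which proves (d).

For sharpness, take $F$ with the non-negative entries

$$F_{00}=\eta_0,\quad F_{10}^2=1-x_t-\eta_0^2,\quad F_{01}^2=1-x_b-\eta_0^2,\quad F_{22}^2=\eta_0^2-(1-x_t-x_b),$$

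and all other entries zero. It has unit norm, so by the Lemma it belongs to a solution. Any $M_D$ can be arranged by the choice of $m$. Likewise, $F={\rm diag}(\sqrt{1-x},r,r,r)$ with $r=\sqrt{x/3}$ and $m_1=m_2=m_3$ saturates (b) for $x_t=x_b=x$. ∎

Three cases are of particular interest.

**Small and moderate $\tan\beta$.** Here $x_b\ll1$ and the window (10) closes. Every finite model then has

$$\eta=\sqrt{1-x_t}+{\cal O}(x_b,\ \kappa\sqrt{x_b}),\tag{14}$$

so the top Yukawa coupling alone fixes the threshold.

**FUTA.** Part (c) applies for arbitrary Higgs mixing. The unmixed boundary conditions $x_t=x_b=1$ give $\eta=0$. The triplet mass grows only as the Yukawa couplings are lowered from these values.

**FUTB.** The light doublets lie in $H_3$ and $\bar H_3$, up to small admixtures that we neglect. Then $F_{00}=1/\sqrt2$ and $F_{0i}=F_{i0}=0$. The heavy block of $F$ has rank one and norm $1/\sqrt2$. Equation (13) becomes

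$$\eta=\frac{|1+z|}{\sqrt2},\qquad|z|\le\frac{\kappa}{\sqrt2}.\tag{15}$$

## PREDICTIONS FOR THE LHC AND BEYOND

### The unification conditions

Following Ref. [7], we use the combinations

$$A=-5\alpha_1^{-1}+12\alpha_2^{-1}-7\alpha_3^{-1},\qquad B=5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}.$$

One-loop $\overline{\rm DR}$ matching at a scale $Q$ reads

$$\alpha_i^{-1}=\alpha_5^{-1}-\frac1{2\pi}\sum_hb_i^h\ln\frac{M_h}Q ,$$

where $h$ runs over the superheavy multiplets. Their coefficients $(b_1,b_2,b_3)$ are $(-10,-6,-4)$ for $X$ and $(0,2,3)$ for $\Sigma$. Each triplet pair has $(\frac25,0,1)$ and each doublet pair has $(\frac35,1,0)$. Hence

$$A=\frac9{2\pi}\ln\frac{M_{\rm eff}}{M_U},\qquad B=\frac{18}\pi\ln\frac{M_U}Q.\tag{16}$$

The superpartners enter $A$ through the effective scale of Ref. [8],

$$T=\left[\frac{|\mu|^{12}M_A^3M_2^{32}}{M_3^{28}}\prod_{i=1}^3\frac{m_{Q_i}^7m_{L_i}^3}{m_{u_i}^5m_{d_i}^3m_{e_i}^2}\right]^{1/19}.\tag{17}$$

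They enter $B$ through $M_2M_3$ and $\rho=\prod_im_{Q_i}^2/(m_{u_i}m_{e_i})$.

We match the Standard Model to the MSSM at $Q_S=5$ TeV and run with the two-loop equations [12]. In terms of $I_k=\int_{Q_S}^{M_U}\alpha_k\,d\ln Q$, with $\alpha_t=y_t^2/4\pi$ and so on, Eq. (16) becomes

$$\ln\frac{M_{\rm eff}}{M_U}=\frac{2\pi}9A_S+\frac{19}{18}\ln\frac T{Q_S}-\frac{-\frac{168}5I_1+210I_2+102I_3-18I_t-30I_b-6I_\tau}{36\pi},\tag{18}$$

$$36\ln\frac{M_U}{Q_S}=2\pi B_S-4\ln\frac{M_2M_3}{Q_S^2}-\ln\rho-\frac{30I_1-66I_2-12I_3+12I_b-12I_\tau}{4\pi}.\tag{19}$$

Here $A_S$ and $B_S$ are formed from the Standard Model couplings at $Q_S$, converted to $\overline{\rm DR}$.

We start from the $\overline{\rm MS}$ values $\alpha_i^{-1}(200\ {\rm GeV})=(58.551,\,30.035,\,9.461)$, which correspond to $\alpha_s(M_Z)=0.1179$ [13]. Up to $Q_S$ they receive three shifts:

| Contribution | $\alpha_1^{-1}$ | $\alpha_2^{-1}$ | $\alpha_3^{-1}$ |
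|---|---|---|---|
| One-loop running | $-2.100$ | $+1.622$ | $+3.586$ |
| Two-loop running | $-0.034$ | $-0.048$ | $+0.093$ |
| Conversion to $\overline{\rm DR}$ | $0$ | $-0.053$ | $-0.080$ |
| Value at $Q_S$ | $56.416$ | $31.556$ | $13.060$ |

This gives $A_S=5.17$ and $B_S=161.29$.

The inverse couplings then run almost linearly over $\ln(M_U/Q_S)=28.3$, to $(26.4,\,26.4,\,26.3)$. It follows that $(I_1,I_2,I_3)=(0.72,\,0.98,\,1.50)$.

The Yukawa integrals come from a coarse midpoint integration of the one-loop equations. In **FUTB**, $(\alpha_t,\alpha_b,\alpha_\tau)$ runs from $(0.030,\,0.023,\,0.023)$ at $M_U$ to $(0.054,\,0.044,\,0.020)$ at $Q_S$, and $(I_t,I_b,I_\tau)\simeq(1.17,\,0.90,\,0.62)$. At moderate $\tan\beta$, $\alpha_t$ runs from $0.019$ to $0.05$, so that $x_t\simeq0.3$, $I_t\simeq0.9$ and $I_{b,\tau}\simeq0$. A 10% error in these integrals changes $T$ by at most 5%.

At $T=Q_S$ the right-hand side of Eq. (18) is $1.11$ for **FUTB** and $0.80$ at moderate $\tan\beta$. Inserting Eqs. (6) and (9) gives

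$$T=T_0\left(\frac\eta{1.135}\right)^{18/19},\qquad T_0\simeq\begin{cases}1.75\ {\rm TeV},&x_t=x_b=\frac12,\\[2pt] 2.35\ {\rm TeV},&\text{moderate }\tan\beta.\end{cases}\tag{20}$$

Larger Yukawa couplings lower $T_0$. Equation (20) is the usual unification condition, see also Ref. [14]. It becomes a prediction because the Theorem constrains $\eta$:

| Model | $\eta$ | $T$ [TeV] |
|---|---|---|
| **FUTB**, $\kappa\ll1$ | $1/\sqrt2$ | $1.1$ |
| **FUTB**, $\kappa\le1$ | $0.21$ to $1.21$ | $0.35$ to $1.9$ |
| Rank-one $F$, $x_t=x_b=\frac12$ | $1/2$ | $0.8$ |
| Any model with $x_b\ll1$, $\kappa\sqrt{x_b}\ll1$ | $0.84$ | $1.8$ |
| Any model with $\kappa\le1$ | $<2$ | $\lesssim4$ |

An error of $\pm0.0009$ in $\alpha_s(M_Z)$ changes $\ln T$ by $\mp0.30$. We assign a further $\pm0.3$ to three-loop running, two-loop thresholds and higher-order terms in Eqs. (2)–(5). This second figure is an estimate. Together they make each entry for $T$ uncertain by a factor of about 1.5.

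If some quintets are much heavier than $M_X$, the theory is no longer finite between the two scales. The effect is small. With three pairs of **FUTB** removed, the one-loop equations give

$$16\pi^2\,\frac{d\ln F_{00}}{d\ln Q}=\tfrac52g^2,\qquad16\pi^2\,\frac{d\ln(p/g)}{d\ln Q}=\tfrac32g^2.$$

For $m_i=100\,M_X$ these ratios change by less than 4%.

### The spectrum of FUTB

The first row of the table is a relation among masses, $T\simeq1.1$ TeV, which can be imposed on any **FUTB** spectrum. To illustrate it we need mass ratios.

One-loop running gives $M_1:M_2:M_3\simeq0.56:1:2.35$ and $M_2\simeq0.84M$. As representative inputs we take $|\mu|=1.25M_2$ and $M_A=M_2$. For the squared masses of $(Q,u,d,L,e)$, in units of $M^2$, we take $(3.45,\,3.05,\,3.0,\,0.8,\,0.5)$ in the first two generations and $(2.3,\,1.9,\,1.9,\,0.6,\,0.25)$ in the third.

Then $T\simeq0.35M_2$ and $\ln\rho\simeq3.3$. For $\kappa\ll1$ we find

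$$M\simeq3.8\ {\rm TeV},\qquad M_1\simeq1.8\ {\rm TeV},\qquad M_2\simeq3.2\ {\rm TeV},\qquad M_3\simeq7.5\ {\rm TeV}.\tag{21}$$

Allowing 20% for the mass ratios, the common uncertainty is a factor of 1.6. The gluino thus lies between about 5 and 12 TeV. This is beyond the LHC, and largely within the projected reach of a 100 TeV collider [15]. For any $\kappa\le1$, the central value of $M_3$ stays below about 12.5 TeV.

The Higgs mass has not been used. Nevertheless Eq. (21) falls in the multi-TeV region that it requires [4]. Unification favours the light end of that region. For example, a 4 TeV bino with $\kappa\ll1$ would need $\alpha_s(M_Z)\simeq0.1155$.

### Proton decay

The quintets drop out of $B$ at one loop. Equations (6) and (19) therefore give, in every finite model,

$$M_X\simeq0.84\times10^{16}\ {\rm GeV}\left(\frac{\sqrt{M_2M_3}}{5\ {\rm TeV}}\right)^{-2/9}\rho^{-1/36}.\tag{22}$$

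For multi-TeV superpartners and the flavour structure of minimal $SU(5)$, Ref. [16] finds

$$\tau(p\to e^+\pi^0)\simeq1.8\times10^{35}\ {\rm yr}\,\left(\frac{M_X}{10^{16}\ {\rm GeV}}\right)^4.$$

The link between this lifetime and the gaugino masses is known [14]. Here the ratio $M_\Sigma/M_X$, which is normally free, is fixed. For the spectrum (21) we obtain

$$M_X\simeq0.77\times10^{16}\ {\rm GeV},\qquad\tau(p\to e^+\pi^0)\simeq6\times10^{34}\ {\rm yr}.\tag{23}$$

We estimate the uncertainty of the lifetime at a factor of two. The central value lies between the Super-Kamiokande limit of $2.4\times10^{34}$ yr [17] and the projected Hyper-Kamiokande sensitivity of about $8\times10^{34}$ yr [18].

All of these results are necessary conditions on a finite model. They assume the renormalizable theory (1), without Planck-suppressed operators, and we have not refitted the quark and Higgs masses. Dimension-five proton decay is a separate and severe constraint [19,5], and we do not claim that any particular model passes it. Part (d) of the Theorem shows that it cannot be met by making all triplets heavy, however large $\det M_T$ is. With the Yukawa couplings of **FUTB**, one triplet always has mass at most $M_X/\sqrt2$.
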